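\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\e{\varepsilon}
\def\rr{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\EE{\mathbf{E}}
\def\PP{\mathbf{P}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title{Homogenization of random convolution energies by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of the homogenization theorem of Braides and Piatnitski for quadratic convolution energies with stationary ergodic coefficients, including the asymptotic formula for the limit integrand. An orthogonal projection on the probability space produces a divergence-free flux. Testing against this flux gives the lower bound, both for the energies and for the minimum problems on large cubes, and bounded stationary functions give the matching upper bounds. The only probabilistic tool is the ordinary ergodic theorem. Random perforated domains are treated as an application.

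\section{Introduction}
This paper is concerned with quadratic convolution energies in a random environment, such as those arising in models of population dynamics. On an open set $D\subset\rr^d$ they are given by
\begin{equation}\label{Fe}
F^\omega_\e(u)=\frac1{\e^{d+2}}\int_D\int_D b^\omega\Bigl(\frac x\e,\frac y\e\Bigr)(u(y)-u(x))^2\,dy\,dx,\qquad u\in L^2(D),
\end{equation}
where $b^\omega$ is stationary and ergodic. There are two model cases,
\begin{equation}\label{models}
b^\omega(x,y)=B^\omega(x,y)\,a(x-y)\qquad\hbox{and}\qquad b^\omega(x,y)=\chi_{E^\omega}(x)\chi_{E^\omega}(y)\,a(x-y).
\end{equation}
In the first one $B^\omega$ lies between two positive constants, and in the second one $E^\omega$ is a connected random perforated domain. In both, for some $C,\kappa,c,r_0>0$,
\begin{equation}\label{kernel}
0\le a(\xi)\le C(1+|\xi|)^{-d-2-\kappa},\qquad a(\xi)\ge c\ \hbox{ if }|\xi|\le r_0.
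\end{equation}

Without oscillations the limit as $\e\to0$ is a Dirichlet-type integral, as in the work of Bourgain, Brezis and Mironescu \cite{BBM}. Under a coerciveness assumption, Braides and Piatnitski \cite[Theorem 6.1]{BP} showed that the random energies \eqref{Fe} almost surely $\Gamma$-converge to
$$
\int_D\langle A_{\rm hom}\nabla u,\nabla u\rangle\,dx,\qquad u\in H^1(D),
$$
where the deterministic matrix $A_{\rm hom}$ is obtained from minimum problems for truncated kernels on large cubes. Their proof combines a uniform subadditive ergodic theorem \cite{KP}, a compactness theorem, a slicing argument, a De Giorgi-type lemma on boundary values, the blow-up method and a path-counting estimate. The extension to non-quadratic energies in \cite{AABPT} rests on an integral-representation theorem and again on \cite{KP}.

Related results are known for operators. In the uniformly elliptic case on $\rr^d$, Piatnitski and Zhizhina \cite{PZ} prove resolvent convergence by constructing a sublinear corrector and two further terms of an expansion. Discrete operators with long jumps are treated by Flegel, Heida and Slowik \cite{FHS} and by Faggionato \cite{Fa} through stochastic two-scale convergence \cite{ZP}.

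Our proof of the theorem of Braides and Piatnitski uses none of these tools. We define a matrix $A$ by an orthogonal projection and integrate the inequality
\begin{equation}\label{young}
s^2\ge 2ps-p^2,
\end{equation}
where $s$ is a difference quotient and $p$ is built from the projection. After a summation by parts the ergodic theorem applies directly. This gives the $\Gamma$-liminf inequality, shows that the limit is infinite outside $H^1(D)$, and bounds the minimum problems on cubes from below. The upper bounds use bounded stationary functions, so that no corrector has to be constructed or estimated. Coerciveness is needed only to show that $A$ is positive definite and stable under truncation of the kernel. The compactness theorem and the Poincar\'e inequalities of \cite{BP} remain relevant for the convergence of minimizers, which we do not discuss.

The ingredients are classical. The projection goes back to Kozlov \cite{Ko} and to Papanicolaou and Varadhan \cite{PV}, and duality in $\Gamma$-convergence and homogenization was developed by Zhikov \cite{Zh,JKO}. The closest non-local arguments are in \cite{FHS,Fa}, where divergence-free fields serve to identify two-scale limits; the discrete form of formula \eqref{var} below defines the effective matrix in \cite{Fa}. Fern\'andez Bonder and Salort \cite{FBS} have recently used \eqref{young} and summation by parts to obtain lower bounds for deterministic fractional energies. Our contribution is to show that these ingredients are enough for the whole theorem, asymptotic formula included.

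\smallskip
The paper is arranged as follows. Section \ref{s_set} contains the hypotheses and the notation. In Section \ref{s_den} we define $A$ and prove the asymptotic formula, and in Section \ref{s_hom} we prove the homogenization theorem. Section \ref{s_perf} deals with random perforated domains.

\section{Setting of the problem}\label{s_set}
Let $(\Omega,\mathcal F,\PP)$ be a probability space, with expectation $\EE$, and let $\{\tau_x\}_{x\in\rr^d}$ be a jointly measurable ergodic group of measure-preserving maps of $\Omega$. We assume that $b^\omega(x,y)$ is jointly measurable, that $b^{\tau_h\omega}(x,y)=b^\omega(x+h,y+h)$, and that
\begin{equation}\label{growth}
0\le b^\omega(x,y)\le\bar a(x-y),\qquad \bar a\in L^\infty(\rr^d),\qquad\int_{\rr^d}\bar a(\xi)(1+|\xi|^2)\,d\xi<+\infty.
\end{equation}
This includes the kernels $b^\omega(x,y)={\tt b}(\tau_x\omega,\tau_y\omega,x-y)$ of \cite{BP}, for which $\bar a(\xi)=C(1+|\xi|)^{-d-2-\kappa}$. No symmetry is required.

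We set $\beta(\omega,\xi)=b^\omega(\xi,0)$, so that $b^\omega(x+\xi,x)=\beta(\tau_x\omega,\xi)$. For $z\in\rr^d$ and a bounded measurable function $\varphi:\Omega\to\rr$, the increments of $x\mapsto\langle z,x\rangle+\varphi(\tau_x\omega)$ are described by
$$
G_{z,\varphi}(\omega,\xi)=\langle z,\xi\rangle+\varphi(\tau_\xi\omega)-\varphi(\omega).
$$

\begin{definition}\label{d_coer}
The kernel $b^\omega$ is {\em coercive in mean} if there are $C,K_0>0$ with the following property. For every $z$ and every bounded $\varphi$ there is a bounded $\tilde\varphi$ such that $\beta G_{z,\tilde\varphi}=\beta G_{z,\varphi}$ almost everywhere and
\begin{equation}\label{coer}
\EE\int_{\{|\xi|<1\}}G_{z,\tilde\varphi}^2\,d\xi\le C\,\EE\int_{\{|\xi|<K_0\}}\beta\,G_{z,\varphi}^2\,d\xi.
\end{equation}
\end{definition}

The standing assumption of Braides and Piatnitski \cite[Definition 2.1]{BP} is that $b^\omega$ is {\em coercive}, which means that the following holds for some $C$ and $\Xi_0$. If $U$ is open, $z\in\rr^d$, $\Xi\ge\Xi_0$, and $u\in L^2(U)$ equals $\langle z,x\rangle$ where $\dist(x,\partial U)<\Xi$, then there is $v\in L^2(U)$, equal to $\langle z,x\rangle$ where $\dist(x,\partial U)<\Xi/2$, such that
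\begin{equation}\label{BPcoer}
\begin{aligned}
\frac1C\int_{\{x,y\in U:\,|x-y|<1\}}(v(x)-v(y))^2\,dx\,dy&\le\int_{U\times U}b^\omega(x,y)(v(x)-v(y))^2\,dx\,dy\\
&\le\int_{U\times U}b^\omega(x,y)(u(x)-u(y))^2\,dx\,dy.
\end{aligned}
\end{equation}

\begin{lemma}\label{l_coer}
If $b^\omega$ is almost surely coercive, then it is coercive in mean.
\end{lemma}

\begin{proof}
Let $(x_0,y_0)$ and $(y_0,x_0)$ be Lebesgue points of $b^\omega$ with $0<|x_0-y_0|<1$. Take $z=x_0-y_0$, and let $U$ be the union of the balls of radius $\rho$ centred at $x_0$ and $y_0$. For small $\rho$ the boundary condition forces $v=\langle z,x\rangle$ on all of $U$. We divide the first inequality in \eqref{BPcoer} by $\rho^{2d}$ and let $\rho\to0$. Pairs of points in the same ball contribute $O(\rho^2)$, and we obtain $b^\omega(x_0,y_0)+b^\omega(y_0,x_0)\ge2/C$.

The essential infimum of $b^\omega(x,y)+b^\omega(y,x)$ on $\{|x-y|<1\}$ is therefore positive, and by ergodicity it is almost surely a constant $c$. Hence $\beta(\omega,\xi)+\beta(\tau_\xi\omega,-\xi)\ge c$ for almost all $(\omega,\xi)$ with $|\xi|<1$. The map $(\omega,\xi)\mapsto(\tau_\xi\omega,-\xi)$ preserves both $d\PP\,d\xi$ and $G_{z,\varphi}^2$, so \eqref{coer} holds with $\tilde\varphi=\varphi$, $K_0=1$ and constant $2/c$.
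\end{proof}

This proof shows that \eqref{BPcoer}, when required for all open sets, excludes perforations, although it is meant to allow them. For this reason we work with the weaker Definition \ref{d_coer}, which we verify for perforated domains in Section \ref{s_perf}. Another way of weakening \eqref{BPcoer} is covered by Remark \ref{r_cubes}.

\subsection{Notation}
We write $Q_R=[-R/2,R/2]^d$, and $B_r(x)$ for the open ball of centre $x$ and radius $r$, with $B_r=B_r(0)$. Integrals with no specified domain are over $\rr^d$. The constant $C$ may change from line to line.

The space $\HH=L^2(\Omega\times\rr^d;\beta\,d\PP\,d\xi)$ has scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. By \eqref{growth} it contains every $G_{z,\varphi}$. For a function $f(\omega,\xi)$, possibly independent of $\xi$, we set
$$
f^\e(x,\xi)=f(\tau_{x/\e}\omega,\xi),\qquad f^*(\omega,\xi)=f(\tau_{-\xi}\omega,\xi).
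$$
Note that $f$ and $f^*$ have the same integral with respect to $d\PP\,d\xi$.

For fixed $\omega$ we also set
$$
\nabla_\e u(x,\xi)=\frac{u(x+\e\xi)-u(x)}\e,\qquad(p,q)_\e=\iint\beta^\e\,p\,q\,d\xi\,dx,\qquad\|p\|_\e^2=(p,p)_\e.
$$
Then $F^\omega_\e(u)$ is the integral of $\beta^\e(\nabla_\e u)^2$ over the pairs $(x,\xi)$ with $x,\,x+\e\xi\in D$.

If $\zeta\in C^\infty_c(\rr^d)$, the remainder
$$
r_\e\zeta(x,\xi)=\nabla_\e\zeta(x,\xi)-\langle\nabla\zeta(x),\xi\rangle=\int_0^1\langle\nabla\zeta(x+t\e\xi)-\nabla\zeta(x),\xi\rangle\,dt
$$
has $L^2$ and $L^\infty$ norms in $x$ at most $C|\xi|\min\{1,\e|\xi|\}$. By dominated convergence,
\begin{equation}\label{taylor}
\lim_{\e\to0}\int\bar a(\xi)\Bigl(\|r_\e\zeta(\cdot,\xi)\|^2_{L^2(\rr^d)}+\|r_\e\zeta(\cdot,\xi)\|^2_{L^\infty(\rr^d)}\Bigr)\,d\xi=0.
\end{equation}

We use the {\em ergodic theorem} in the following form \cite[Section 7.1]{JKO}. If $f\in L^q(\Omega)$ with $q=1$ or $q=2$, then almost surely $f^\e\rightharpoonup\EE f$ weakly in $L^q(U)$ for every bounded open set $U$. In particular $R^{-d}\int_{Q_R}f(\tau_x\omega)\,dx\to\EE f$. For a given kernel we apply it only to linear combinations of countably many fixed random variables. The exceptional set will therefore not depend on $z$, on $D$, or on the functions $u_\e$, $u$ and $\psi$ considered below.

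\section{The homogenized energy density}\label{s_den}

\begin{definition}[homogenized matrix]\label{d_A}
Let $V$ be the closure in $\HH$ of the subspace $\{G_{0,\varphi}:\varphi\hbox{ bounded}\}$, and let $g_i$ be the orthogonal projection of the coordinate function $\xi_i$ onto $V^\perp$. We define the symmetric matrix $A$ by
\begin{equation}\label{Aij}
A_{ij}=(g_i,g_j)=(g_i,\xi_j).
\end{equation}
\end{definition}

The projection of $\langle z,\xi\rangle$ is $g_z=\sum_iz_ig_i$, so that
\begin{equation}\label{var}
\langle Az,z\rangle=\|g_z\|^2=\inf\bigl\{\|G_{z,\varphi}\|^2:\varphi\hbox{ bounded}\bigr\}.
\end{equation}
Since $g_i-\xi_i\in V$, we can fix bounded functions $\varphi^n_i$ such that
\begin{equation}\label{approx}
G^n_i:=G_{e_i,\varphi^n_i}\to g_i\quad\hbox{in }\HH\hbox{ as }n\to+\infty.
\end{equation}

The next lemma says that the flux $\beta g_i$ is divergence free.

\begin{lemma}[summation by parts]\label{l_div}
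Almost surely, for all $\e>0$ and all $w\in L^2(\rr^d)$ with bounded support, the integral $(g_i^\e,\nabla_\e w)_\e$ converges absolutely and is equal to $0$.
\end{lemma}

\begin{proof}
Let $J=\beta g_i$. By the Cauchy--Schwarz inequality $\bigl(\int|J|\,d\xi\bigr)^2\le\|\bar a\|_{L^1}\int\beta g_i^2\,d\xi$, and similarly for $J^*$. Thus $\int(|J|+|J^*|)\,d\xi\in L^2(\Omega)$, and almost all realizations of this random variable belong to $L^2_{\rm loc}(\rr^d)$. This gives the absolute convergence of the integrals below.

Set $h=\int(J^*-J)\,d\xi$. For every bounded $\varphi$ the invariance of $\PP$ gives $\EE(h\varphi)=(g_i,G_{0,\varphi})=0$. Hence $h=0$ almost surely and, by Fubini's theorem, almost surely $h(\tau_x\omega)=0$ for almost every $x$. Changing variables in the term that contains $w(x+\e\xi)$, we get
$$
(g_i^\e,\nabla_\e w)_\e=\frac1\e\int h(\tau_{x/\e}\omega)\,w(x)\,dx=0,
$$
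as claimed.
\end{proof}

For $K\in\NN$, $K\ge1$, let $b^\omega_K(x,y)=b^\omega(x,y)\chi_{B_K}(x-y)$. This kernel satisfies \eqref{growth} too, and we denote by $\beta_K$, $\|\cdot\|_K$ and $A_K$ its weight, its norm on $\Omega\times\rr^d$ and its matrix. The minimum problems of \cite{BP} are
\begin{equation}\label{MK}
\mathcal M^\omega_K(z,Q_R)=\inf\Bigl\{\int_{Q_R}\int b^\omega_K(x,y)(v(x)-v(y))^2\,dx\,dy:\ v(x)=\langle z,x\rangle\hbox{ if }\dist(x,\partial Q_R)<K\Bigr\},
\end{equation}
where $v\in L^2_{\rm loc}(\rr^d)$.

\begin{lemma}[asymptotic formula]\label{l_cell}
Almost surely, for all $K$ and $z$ the following limit exists:
$$
\gamma_K(z):=\lim_{R\to+\infty}\frac{\mathcal M^\omega_K(z,Q_R)}{R^d}=\langle A_Kz,z\rangle.
$$
\end{lemma}

\begin{proof}
We may suppose that $b^\omega=b^\omega_K$, so that $A=A_K$. The integral in \eqref{MK} is then
\begin{equation}\label{IR}
I_R(v)=\int_{Q_R}\int\beta(\tau_x\omega,\xi)\,(\nabla_1v)^2\,d\xi\,dx.
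\end{equation}
It depends only on the values of $v$ at distance less than $K$ from $Q_R$. We may therefore write an admissible function as $v=\langle z,x\rangle+w$ with $w=0$ outside $Q_{R-2K}$. We use \eqref{young} with $s=\langle z,\xi\rangle+\nabla_1w$ and $p=g_z(\tau_x\omega,\xi)$. Since $\nabla_1w=0$ when $x\notin Q_R$ and $|\xi|<K$, the term containing $w$ integrates to zero by Lemma \ref{l_div}. Thus
\begin{equation}\label{fz}
I_R(v)\ge\int_{Q_R}f_z(\tau_x\omega)\,dx,\qquad\hbox{where }f_z=\int\beta\,\bigl(2g_z\langle z,\xi\rangle-g_z^2\bigr)\,d\xi.
\end{equation}
The right-hand side does not depend on $v$, and $\EE f_z=\langle Az,z\rangle$ by \eqref{Aij}. The ergodic theorem gives the lower bound.

For the upper bound we take $\varphi=\sum_iz_i\varphi^n_i$ and $v_R(x)=\langle z,x\rangle+\chi_{Q_{R-2K}}(x)\varphi(\tau_x\omega)$. The functions $\nabla_1v_R$ and $G_{z,\varphi}(\tau_x\omega,\xi)$ are bounded by $C(1+|\xi|)$, uniformly in $R$. For each $\xi$, the fraction of points $x\in Q_R$ at which they differ tends to $0$. By dominated convergence in $\xi$ and the ergodic theorem,
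\begin{equation}\label{cellup}
\lim_{R\to+\infty}R^{-d}I_R(v_R)=\Bigl\|\sum_iz_iG^n_i\Bigr\|^2.
\end{equation}
By \eqref{approx} this tends to $\langle Az,z\rangle$ as $n\to+\infty$.
\end{proof}

\begin{proposition}[removal of the truncation]\label{p_trunc}
If $b^\omega$ is coercive in mean, then $A$ is positive definite and $A_K\to A$ as $K\to+\infty$.
\end{proposition}

\begin{proof}
Let $G=G_{z,\varphi}$ and $N(\xi)=\|G(\cdot,\xi)\|_{L^2(\Omega)}$. From $G(\omega,\xi+\eta)=G(\omega,\xi)+G(\tau_\xi\omega,\eta)$ we get $N(\xi+\eta)\le N(\xi)+N(\eta)$. Hence, if $k=\lfloor|\xi|\rfloor+1$ and $|\eta|<1/2$,
$$
|\langle z,\xi\rangle|=|\EE\,G(\cdot,\xi)|\le N(\xi)\le k\,N\Bigl(\frac\xi{2k}+\eta\Bigr)+k\,N\Bigl(\frac\xi{2k}-\eta\Bigr).
$$
Both arguments on the right belong to $B_1$. Squaring and averaging in $\eta$ we find
$$
\langle z,\xi\rangle^2\le N(\xi)^2\le C(1+|\xi|^2)\int_{B_1}N(\eta)^2\,d\eta.
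$$
With $t_K=\int_{\{|\xi|\ge K\}}\bar a(\xi)(1+|\xi|^2)\,d\xi$, it follows that
\begin{equation}\label{tail}
|z|^2\le C\,\EE\int_{B_1}G^2\,d\xi,\qquad\|G\|^2\le\|G\|_K^2+C\,t_K\,\EE\int_{B_1}G^2\,d\xi.
\end{equation}

We now apply \eqref{tail} to $G_{z,\tilde\varphi}$, which has the same norms $\|\cdot\|$ and $\|\cdot\|_K$ as $G$. For $K\ge K_0$, inequality \eqref{coer} gives $|z|^2\le C\|G\|_K^2$ and $\|G\|^2\le(1+Ct_K)\|G\|_K^2$. Taking the infimum over $\varphi$, we obtain
$$
C^{-1}|z|^2\le\langle A_Kz,z\rangle\le\langle Az,z\rangle\le(1+Ct_K)\langle A_Kz,z\rangle.
$$
Since $t_K\to0$, the claim follows.
\end{proof}

\begin{remark}[coerciveness on cubes]\label{r_cubes}\rm
In the proof of \cite[Lemma 5.3]{BP}, condition \eqref{BPcoer} is applied on cubes, to compare truncated energies. One may therefore prefer to assume it for the kernels $b^\omega_K$, $K\ge K_0$, with $C$ independent of $K$, but only for $U=Q_R$ with $R$ large. Proposition \ref{p_trunc}, and with it Theorem \ref{t_hom} below, holds under this assumption too.

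Indeed, let $A_{K,\lambda}$ be the matrix of the kernel $b^\omega_K(x,y)+\lambda\chi_{B_1}(x-y)$. By \eqref{tail}, $A_{K,1}$ is positive definite and $A\le A_{K,Ct_K}$. Let $u$ be admissible in \eqref{MK} and equal to $\langle z,x\rangle$ outside $Q_R$, and apply \eqref{BPcoer} in $Q_{R+2\Xi}$ with $\Xi=\max\{\Xi_0,2K\}$. The resulting $v$ is admissible in that cube, and its energy for the new kernel is at most $1+C\lambda$ times the energy of $u$ in \eqref{MK}, plus $O(R^{d-1})$. Lemma \ref{l_cell} for the two kernels gives $A_{K,\lambda}\le(1+C\lambda)A_K$, and both conclusions follow.
\end{remark}

\section{Homogenization}\label{s_hom}
By Lemma \ref{l_coer}, the following statement contains \cite[Theorem 6.1]{BP}.

\begin{theorem}\label{t_hom}
Let $D$ be an open set with Lipschitz boundary, not necessarily bounded, and let $b^\omega$ be as in Section {\rm\ref{s_set}} and coercive in mean. Then almost surely the functionals \eqref{Fe} $\Gamma$-converge in $L^2(D)$, as $\e\to0$, to
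$$
F_{\rm hom}(u)=\begin{cases}\displaystyle\int_D\langle A\nabla u,\nabla u\rangle\,dx&\hbox{if }u\in H^1(D),\\[2mm]+\infty&\hbox{otherwise.}\end{cases}
$$
The matrix $A$ is deterministic, symmetric and positive definite, and almost surely
\begin{equation}\label{formula}
\langle Az,z\rangle=\lim_{K\to+\infty}\ \lim_{R\to+\infty}\frac{\mathcal M^\omega_K(z,Q_R)}{R^d}\qquad\hbox{for all }z\in\rr^d.
\end{equation}
\end{theorem}

\begin{proof}
The assertions on $A$ follow from Lemma \ref{l_cell} and Proposition \ref{p_trunc}.

\smallskip
{\em Lower bound.} The random variables
$$
S_{ij}=\int(\beta g_ig_j)^*\,d\xi,\qquad T_{ij}=\int\beta g_i\,\xi_j\,d\xi
$$
both have mean $A_{ij}$, by \eqref{Aij}. We have $S_{ij}\in L^1(\Omega)$, and $T_{ij}\in L^2(\Omega)$ because $T_{ij}^2\le\int\bar a|\xi|^2d\xi\int\beta g_i^2\,d\xi$.

Let $u_\e\to u$ in $L^2(D)$ and let $\psi\in C^\infty_c(D;\rr^d)$. We choose a bounded open set $U$ with $\supp\psi\subset U\subset D$, let $\delta=\dist(\supp\psi,\rr^d\setminus U)>0$, and set
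$$
v_\e=\chi_Uu_\e,\qquad p_\e(x,\xi)=\sum_ig_i^\e(x,\xi)\,\psi_i(x+\e\xi).
$$
Consider the pairs $(x,\xi)$ with $x+\e\xi\in\supp\psi$. If $x\in U$ then $\nabla_\e v_\e=\nabla_\e u_\e$. If $x\notin U$ then $\e|\xi|\ge\delta$, and so $|\nabla_\e v_\e|\le\delta^{-1}|\xi|\,|v_\e(x+\e\xi)|$. Integrating \eqref{young} over these pairs with weight $\beta^\e$, we get
\begin{equation}\label{dual}
F^\omega_\e(u_\e)+\frac{\|u_\e\|^2_{L^2(D)}}{\delta^2}\int_{\{|\xi|\ge\delta/\e\}}\bar a(\xi)|\xi|^2\,d\xi\ \ge\ 2(p_\e,\nabla_\e v_\e)_\e-\|p_\e\|_\e^2.
\end{equation}
The second term on the left tends to $0$. By the change of variables $y=x+\e\xi$ and the ergodic theorem,
$$
\|p_\e\|_\e^2=\sum_{i,j}\int S_{ij}^\e\,\psi_i\psi_j\,dy\ \to\ \int_D\langle A\psi,\psi\rangle\,dy.
$$

For the remaining term we use the identity $\psi_i(x+\e\xi)\nabla_\e v_\e=\nabla_\e(\psi_iv_\e)-v_\e(x)\nabla_\e\psi_i$. Lemma \ref{l_div} with $w=\psi_iv_\e$ gives
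$$
(p_\e,\nabla_\e v_\e)_\e=-\sum_i(g_i^\e,v_\e\nabla_\e\psi_i)_\e=-\sum_{i,j}\int_UT_{ij}^\e\,u_\e\,\partial_j\psi_i\,dx-\sum_i(g_i^\e,v_\e\,r_\e\psi_i)_\e.
$$
In $L^2(U)$ we have $T^\e_{ij}\rightharpoonup A_{ij}$ weakly and $u_\e\to u$ strongly, so the first sum on the right tends to $\int_Du\dive(A\psi)\,dx$. Each term of the last sum is bounded by $\|\chi_U(x)g_i^\e\|_\e\,\|v_\e\,r_\e\psi_i\|_\e$. Here the first factor stays bounded, by the ergodic theorem for $\int\beta g_i^2\,d\xi$, and the second tends to $0$ by \eqref{taylor}. Therefore \eqref{dual} yields
\begin{equation}\label{liminf}
\liminf_{\e\to0}F^\omega_\e(u_\e)\ge-2\int_Du\dive(A\psi)\,dx-\int_D\langle A\psi,\psi\rangle\,dx\qquad\hbox{for all }\psi\in C^\infty_c(D;\rr^d).
\end{equation}

Suppose that the left-hand side is finite. Then the linear functional $\psi\mapsto\int_Du\dive(A\psi)\,dx$ is bounded on the test functions with $\|\psi\|_{L^2(D)}\le1$. Thus $A\nabla u\in L^2(D;\rr^d)$, and $u\in H^1(D)$ since $A$ is invertible. Integrating by parts in \eqref{liminf} and letting $\psi\to\nabla u$ in $L^2(D;\rr^d)$, we obtain $\liminf_{\e\to0}F^\omega_\e(u_\e)\ge F_{\rm hom}(u)$.

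\smallskip
{\em Upper bound.} The restrictions to $D$ of functions in $C^\infty_c(\rr^d)$ are dense in $H^1(D)$. This holds for every open set with the segment property, bounded or not \cite[Theorem 3.22]{AF}. Since the $\Gamma$-limsup is lower semicontinuous in $L^2(D)$ and $F_{\rm hom}$ is continuous on $H^1(D)$, it is enough to consider $u\in C^\infty_c(\rr^d)$.

For fixed $n$ we set
$$
u_\e(x)=u(x)+\e\sum_i\varphi^n_i(\tau_{x/\e}\omega)\,\partial_iu(x).
$$
The functions $\varphi^n_i$ are bounded, so $u_\e\to u$ in $L^2(\rr^d)$. Moreover,
$$
\nabla_\e u_\e=\sum_i(G^n_i)^\e\,\partial_iu(x)+r_\e u+\e\sum_i\varphi^n_i(\tau_{x/\e+\xi}\omega)\,\nabla_\e\partial_iu.
$$
We have $\|r_\e u\|_\e\to0$ by \eqref{taylor}. The last term has norm $O(\e)$, because $\|\nabla_\e\partial_iu(\cdot,\xi)\|_{L^2(\rr^d)}\le C|\xi|$. Since $F^\omega_\e(u_\e)\le\|\chi_D(x)\nabla_\e u_\e\|_\e^2$, the ergodic theorem for $\int\beta G^n_iG^n_j\,d\xi$ gives
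$$
\Gamma\hbox{-}\limsup_{\e\to0}F^\omega_\e(u)\le\limsup_{\e\to0}F^\omega_\e(u_\e)\le\sum_{i,j}(G^n_i,G^n_j)\int_D\partial_iu\,\partial_ju\,dx.
$$
By \eqref{approx} and \eqref{Aij}, the right-hand side tends to $F_{\rm hom}(u)$ as $n\to+\infty$.
\end{proof}

\section{Random perforated domains}\label{s_perf}
We now apply Theorem \ref{t_hom} to the second kernel in \eqref{models}, with $a$ as in \eqref{kernel}.

\begin{definition}\label{d_perf}
A random set $E^\omega=\{x:\tau_x\omega\in\Omega_1\}$, with $\Omega_1\in\mathcal F$, is an {\em admissible perforated domain} if there are positive constants $L$ and $c_\rho$, $\rho>0$, such that almost surely:
\begin{enumerate}
\item[\rm(i)] $E^\omega$ is closed and connected;
\item[\rm(ii)] the connected components of $\rr^d\setminus E^\omega$, called {\em holes}, have diameter at most $L$;
\item[\rm(iii)] $|E^\omega\cap B_\rho(x)|\ge c_\rho$ for all $x\in E^\omega$ and $\rho>0$.
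\end{enumerate}
\end{definition}

The domains of \cite[Definition 7.1]{BP}, whose connectedness is stipulated in the introduction of that paper, are admissible. Their holes are open and uniformly bounded, and have uniformly Lipschitz boundaries. The last property gives (iii): either $B_{\rho/2}(x)\subset E^\omega$, or this ball contains a point of $\partial E^\omega$, which is the vertex of a truncated cone of fixed shape contained in $E^\omega$.

The next estimate is proved with chains of balls, as in \cite{BP2}.

\begin{lemma}\label{l_chain}
Let $E$ satisfy {\rm(i)--(iii)}, let $\ell>0$ and let $\ell'=\ell+L+r_0$. There is a constant $C$, depending only on $d$, $\ell$, $L$, $r_0$ and $c_{r_0/4}$, such that for all $x_0\in\rr^d$ and $v\in L^2_{\rm loc}(\rr^d)$
\begin{equation}\label{chain}
\int_{(E\cap B_\ell(x_0))^2}(v(x)-v(y))^2\,dx\,dy\le C\int_{\{x,y\in E\cap B_{\ell'}(x_0):\,|x-y|<r_0\}}(v(x)-v(y))^2\,dx\,dy.
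\end{equation}
\end{lemma}

\begin{proof}
We use the unicoherence of $\rr^d$: if two closed connected sets cover $\rr^d$, then their intersection is connected \cite[\S57]{Ku}. If $H$ is a hole, then $\rr^d\setminus H$ is connected, being the union of $E$ and of the closures of the other holes, each of which meets $E$. Hence $\partial H=\overline H\cap(\rr^d\setminus H)$ is a connected subset of $E$.

We may take $x_0=0$. Let $\rho=r_0/4$, and let $\{x_1,\dots,x_n\}$ be a maximal subset of $E\cap B_{\ell+L}$ whose points have mutual distances at least $\rho$. Then $n\le C$, and the open set $W=\bigcup_kB_\rho(x_k)$ contains $E\cap B_{\ell+L}$.

Any two points $x,y\in E\cap B_\ell$ lie in the same component of $W$. Indeed, $[x,y]\setminus E$ is a disjoint union of open segments, and only finitely many of them meet the compact set $[x,y]\setminus W$. Each of these lies in a hole $H$ that meets $B_\ell$, so its endpoints are joined by the connected set $\partial H\subset E\cap B_{\ell+L}\subset W$. The rest of $[x,y]$ lies in $W$.

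Let $E_k=E\cap B_\rho(x_k)$, and let $\sigma_{jk}^2$ be the mean value of $(v(x)-v(y))^2$ on $E_j\times E_k$. Minkowski's inequality on $E_i\times E_j\times E_k$ gives $\sigma_{ik}\le\sigma_{ij}+\sigma_{jk}$. If $B_\rho(x_j)$ meets $B_\rho(x_k)$, then $|x-y|<r_0$ on $E_j\times E_k$, and so $\sigma_{jk}^2\le c_\rho^{-2}I$, where $I$ is the integral on the right of \eqref{chain}. Any two of the balls that meet $E\cap B_\ell$ are linked by a chain of at most $n$ balls, each meeting the next, so for them $\sigma_{jk}^2\le n^2c_\rho^{-2}I$. Summing over these pairs gives \eqref{chain}.
\end{proof}

The last theorem contains \cite[Theorem 7.3]{BP}, and shows that the limit in $K$ taken there can be omitted.

\begin{theorem}\label{t_perf}
Let $E^\omega$ be an admissible perforated domain and let $a$ satisfy \eqref{kernel}. Then the kernel $b^\omega(x,y)=\chi_{E^\omega}(x)\chi_{E^\omega}(y)a(x-y)$ is coercive in mean, so that Theorem {\rm\ref{t_hom}} applies. Moreover, almost surely, for all $z$ and all $K\ge r_0$,
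\begin{equation}\label{perf}
\begin{aligned}
\langle Az,z\rangle=\lim_{R\to+\infty}\frac1{R^d}\inf\Bigl\{&\int_{Q_R\cap E^\omega}\int_{E^\omega}a(x-y)(v(x)-v(y))^2\,dx\,dy:\\
&\qquad v(x)=\langle z,x\rangle\hbox{ \rm if }\dist(x,\partial Q_R)<K\Bigr\}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
{\em Coerciveness.} We write $E=E^\omega$. By (ii) every ball of radius $L$ meets $E$, so by (iii) $|E\cap B_{L+1}(x)|\ge c_1$ for all $x\in\rr^d$. Given $z$ and $\varphi$, let $v(x)=\langle z,x\rangle+\varphi(\tau_x\omega)$. We set $\tilde\varphi(\omega)=\varphi(\omega)$ if $0\in E$, and otherwise let $\tilde\varphi(\omega)$ be the mean value of $v$ on $E\cap B_{L+1}$ (or $0$, if this set is negligible). Then $\tilde\varphi$ is bounded and measurable. The function $\tilde v(x)=\langle z,x\rangle+\tilde\varphi(\tau_x\omega)$ equals $v(x)$ if $x\in E$, and equals the mean value of $v$ on $E\cap B_{L+1}(x)$ otherwise. In particular $\beta G_{z,\tilde\varphi}=\beta G_{z,\varphi}$.

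Let $\ell=L+3$ and let $\bar v$ be the mean value of $v$ on $E\cap B_\ell$. By Jensen's inequality, Lemma \ref{l_chain} and \eqref{kernel},
\begin{align*}
\int_{B_1}\int_{B_1}(\nabla_1\tilde v)^2\,d\xi\,dx&\le C\int_{B_2}(\tilde v-\bar v)^2\,dx\le C\int_{E\cap B_\ell}(v-\bar v)^2\,dx\\
&\le C\int_{B_{\ell'}}\int_{B_{r_0}}\beta(\tau_x\omega,\xi)(\nabla_1v)^2\,d\xi\,dx.
\end{align*}
Taking expectations we obtain \eqref{coer} with $K_0=r_0$.

\smallskip
{\em Proof of \eqref{perf}.} The integral in \eqref{perf} is the quantity $I_R(v)$ of \eqref{IR} for the untruncated kernel. The proof of \eqref{cellup} did not use the truncation, so it gives the upper bound.

For the lower bound it suffices to consider admissible functions with $I_R(v)\le CR^d$. Let $w=\chi_{Q_R}(v-\langle z,x\rangle)$. If $|\xi|<r_0\le K$ then $\nabla_1w=\chi_{Q_R}(x)(\nabla_1v-\langle z,\xi\rangle)$. Hence the integral of $(w(x)-w(y))^2$ over $\{x,y\in E:|x-y|<r_0\}$ is at most $CR^d$. We fix $m\in\NN$, apply \eqref{chain} to $w$ with $\ell=m+1$, and integrate over $x_0\in\rr^d$. This gives
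\begin{equation}\label{range}
\iint\beta_m(\tau_x\omega,\xi)(\nabla_1w)^2\,d\xi\,dx\le C_mR^d.
\end{equation}

Now let $g_z$ and $f_z$ be those of the kernel $b^\omega_m$. We argue as for \eqref{fz}, but integrate only over $x\in Q_{R-2m}$ and $|\xi|<m$, where $\nabla_1v=\langle z,\xi\rangle+\nabla_1w$. With $\Sigma_R=Q_{R+2m}\setminus Q_{R-2m}$, Lemma \ref{l_div} gives
$$
I_R(v)\ge\int_{Q_{R-2m}}f_z(\tau_x\omega)\,dx-2\int_{\Sigma_R}\int(\beta_mg_z)(\tau_x\omega,\xi)\,\nabla_1w\,d\xi\,dx.
$$
By the ergodic theorem $\int_{\Sigma_R}\int(\beta_mg_z^2)(\tau_x\omega,\xi)\,d\xi\,dx=o(R^d)$. By the Cauchy--Schwarz inequality and \eqref{range}, the last term is then $o(R^d)$, uniformly in $v$. The lower limit in \eqref{perf} is thus at least $\langle A_mz,z\rangle$, and we conclude by Proposition \ref{p_trunc}, letting $m\to+\infty$.
\end{proof}

\end{document}
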